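\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{The Dirichlet Problem for Helfrich Surfaces of Revolution\\ in the Full Parameter Range\\
-- Existence, symmetry and the Goldschmidt limit --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimise the Willmore energy plus $\eps$ times the area among surfaces of revolution clamped at two coaxial circles of radius $\alpha$. A minimiser exists for \emph{all} $\alpha>0$ and \emph{all} $\eps>0$, which answers a question of Deckelnick, Doemeland and Grunau. Their restriction to even graphs turns out to be unnecessary: every minimiser among all immersed profile curves is a smooth graph, and every graph solving the Dirichlet problem is even, whether or not it minimises. When the Goldschmidt solution is the unique area minimiser, we prove that the minimisers converge to it as $\eps\to\infty$, and we determine the boundary layer and the thin oscillating tube that joins the two discs. Near the transition to the catenoid, minimisers can fail to be unique.
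\end{abstract}

\section{Introduction}

For a surface $S\subset\mathbb R^3$ with mean curvature $H$ (the average of the principal curvatures) and Gauss curvature $K$, consider the Helfrich functional without spontaneous curvature,
\[
\mathscr H_\eps=\mathscr W+\eps\mathscr A=\int_S H^2\diff S+\eps\int_S\diff S .
\]
It models a fluid membrane under a tension $\eps\ge0$. If $S$ arises by rotating the graph of $u\colon[-1,1]\to(0,\infty)$ about the $x$-axis, the associated clamped boundary value problem is
\begin{equation}\label{bvp}
\Delta_SH+2H(H^2-K)-2\eps H=0\ \text{ in }(-1,1),\qquad u(\pm1)=\alpha,\quad u'(\pm1)=0 .
\end{equation}
Let $N_\alpha$ denote the class of even positive functions in $H^2(-1,1)$ with these boundary values.

The Willmore case $\eps=0$ is well understood. Minimisers in $N_\alpha$ exist by \cite{DDG}, symmetry questions are treated in \cite{EK,Mandel}, and non-graphical profiles in \cite{EG}. These works rely on conformal invariance, which the area term destroys. For $\eps>0$, Eichmann \cite{Eich} obtained Helfrich minimisers among branched immersions, but this does not produce graphs. After first results of Scholtes \cite{Sch} and Doemeland, Deckelnick, Doemeland and Grunau \cite{DDoG} proved that $\mathscr H_\eps$ attains its minimum on $N_\alpha$ if $\eps$ is below an explicit bound depending on $\alpha$, and for all $\eps$ if $\alpha\ge\alpha_m\approx1.895$. Here $\alpha_m$ is the radius above which a catenoid has less area than the Goldschmidt solution, which consists of two discs. For $\alpha\ge\alpha_m$ their minimisers converge to this catenoid as $\eps\to\infty$. We know of no later improvement. Section 6 of \cite{DDoG} lists nine open problems, among them existence and asymptotics for $\alpha<\alpha_m$.

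We treat all $\alpha,\eps>0$. After some preparation in Sections \ref{s:geo} and \ref{s:arcs}, we show in Section \ref{s:sym} that every solution of \eqref{bvp} is even and that its oscillations grow from the centre outwards (Theorem \ref{t:sym}). In Section \ref{s:ex} we prove that $\mathscr H_\eps$ attains its minimum among all immersed profile curves, and that every minimiser is a smooth element of $N_\alpha$. It lies above or below the cylinder $u\equiv\alpha$ according as $4\eps\alpha^2<1$ or $4\eps\alpha^2>1$ (Theorem \ref{t:ex}). Section \ref{s:lim} describes the limit $\eps\to\infty$ for $\alpha<\alpha_m$ (Theorem \ref{t:lim}) and proves non-uniqueness (Theorem \ref{t:non}). An algebraic estimate is deferred to the appendix.

Several ingredients come from earlier work. Gluing in catenoids goes back to \cite{DDG,DDoG}. The first integral $\lambda$ below appears in \cite{DDoG}, and the quantities $P$ and $Q$ are instances of Noether's balance laws, compare \cite{Ber}. Cutting solutions of fourth order equations into monotone pieces is familiar from second order Lagrangians \cite{BV}. Thin membrane tubes and elastic boundary layers have been studied by formal asymptotics and numerics in \cite{PHG,DJP}.

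\section{Geometric background for surfaces of revolution}\label{s:geo}

Theorems are stated in the original variables. Elsewhere we dilate by $\ell:=2\sqrt\eps$. Then the weight is $\frac14$, the interval is $[-\ell,\ell]$ and the boundary radius is $a:=\alpha\ell$.

A profile curve $(x,r)\colon[0,\Lambda]\to\mathbb R\times(0,\infty)$ is parametrised by arclength, with $x'=\cos\theta$, $r'=\sin\theta$ and $\theta\in H^1$. Except on graph functions such as $u$, a prime on a quantity along the curve denotes the arclength derivative. Put
\[
w:=\cos\theta,\qquad z:=rw,\qquad h:=2H=\frac wr-\theta',\qquad k:=w+r\theta' .
\]
If the tangent is horizontal at both ends, then $\mathscr H_\eps=\frac\pi2E$, where
\[
E:=\int(rh^2+r)\diff s=\int\Big(r\theta'^2+\frac{w^2}r+r\Big)\diff s .
\]
Every profile curve satisfies
\begin{gather}
z'=rh\sin\theta,\qquad (r\sin\theta)'=1-zh,\label{z}\\
r\ge\beta w+\sqrt{r^2-\beta^2}\,|\sin\theta|\qquad(0\le\beta\le r).\label{cal}
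\end{gather}
Equality holds in \eqref{cal} along the catenary $r=\beta\cosh(x/\beta)$, on which $z\equiv\beta$.

With $V:=2rh'$, the Helfrich equation and the Codazzi equation read
\begin{equation}\label{helf}
rV'=h(r^2-k^2),\qquad (rk)'=-\tfrac12rV .
\end{equation}
Define $\lambda$ and $P$ by
\begin{equation}\label{force}
rV=Pw-\lambda r\sin\theta,\qquad r(r+hk)=P\sin\theta+\lambda rw .
\end{equation}
By \eqref{helf} we have $V'=w(1-hk/r)-(r+hk)\theta'$ and $(r+hk)'=(1-hk/r)\sin\theta+V\theta'$. Hence $\lambda$ is constant and $(P/r)'=1-hk/r$. Eliminating $P$ gives
\begin{equation}\label{first}
V\sin\theta=z-\lambda+hwk .
\end{equation}
For graphs, where $w>0$, we also use
\begin{gather*}
\rho:=\frac rw,\qquad \nu:=\frac{r\theta'}w=1-\rho h,\qquad \kappa:=1+\nu=\frac kw,\qquad q(\rho):=\rho^2-\lambda\rho+1,\\
Q:=2rk-\frac\lambda2r^2=2\rho w^2\Big(\kappa-\frac{\lambda\rho}4\Big).
\end{gather*}
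The formulae above then give
\begin{gather}
P'=w(2\rho-\lambda),\qquad Q'=-Pw,\qquad \rho'=\kappa\tan\theta,\label{PQ}\\
P\sin\theta=w^2\big(q(\rho)-\nu^2\big),\qquad 2r\nu'=(\lambda\rho-2+2\nu^2)\sin\theta-P .\label{nu}
\end{gather}

\section{Monotone arcs of solutions}\label{s:arcs}

In Sections \ref{s:arcs} and \ref{s:sym}, $u$ is a nonconstant solution of the Dirichlet problem, not assumed even. It is analytic up to the boundary. Its finitely many interior local extrema, the \emph{turning points}, cut the graph into strictly monotone \emph{arcs}.

The reflection $x\mapsto-x$ reverses the signs of $\theta$, $V$, $P$ and preserves the other quantities. \emph{We reflect each decreasing arc, so that along every arc $\theta\ge0$ and $r$ increases from its bottom $b$ to its top $c$.} Two arcs meeting at a turning point then have opposite values of $P$ there. At both ends of an arc we have $\rho=z=r$, $q\ge0$ and $hk=\lambda-r$. Moreover
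\[
\nu(b)=\sqrt{q(b)},\qquad \nu(c)=-\sqrt{q(c)},\qquad k(b)\ge1,\qquad h(c)>0 .
\]
If $\theta=P=0$ at a point, then $u'=u'''=0$ there, so $u$ is symmetric about that point. Together with \eqref{nu} this shows:
\begin{equation}\label{infl}
\text{if $\theta=0$ at an interior point of an arc, then $\nu=0$, $\nu'>0$, $P<0$, $V<0$ there.}
\end{equation}
Where $k>0$ we may use $\rho$ as the parameter, and \eqref{nu} becomes
\begin{equation}\label{kappa}
\rho\,(\kappa^2)_\rho=\lambda\rho-2+2\nu^2-\frac P{\sin\theta}=\lambda\rho-2+2\nu^2-(q-\nu^2)\cot^2\theta .
\end{equation}
On such a piece $P$ decreases for $\rho<\lambda/2$ and increases for $\rho>\lambda/2$.

Call an arc \emph{rising} if $P(b)\le0$ and \emph{falling} if $P(c)\le0$. We say that it \emph{starts} at the respective end. At every turning point some arc starts.

\begin{lemma}\label{l:basic}
The following hold on every arc.\\
a) We have $z\ge\min\{b,\lambda\}$. If $b<\lambda$, then $h>0$. A rising arc has $b\ne\lambda$.\\
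b) If $c<\lambda$, then $k>0$.\\
c) We have $Q>0$ wherever $\nu^2=q(\rho)$ and $\rho\le\lambda/2$.\\
d) On a piece where $k>0$ and $P<0$, the function $\Upsilon:=\kappa^2-1-\min\{q,0\}$ is strictly increasing where $q<0$, and it stays positive once it is positive.
\end{lemma}
\begin{proof}
a) At an interior minimum of $z$ we have $h=0$ and $V\ge0$, so $z\ge\lambda$ by \eqref{first}. If $b<\lambda$, then $h(b)>0$. A first zero of $h$, or the bottom of a rising arc with $b=\lambda$, would be a point with $h=0$, $V\le0$ and $z\le\lambda$. Since \eqref{helf} is a linear equation for $h\not\equiv0$, we would have $V<0$ there. Then $z$ decreases strictly up to the next zero of $h$, which exists because $h(c)>0$. At that zero $V\ge0$ and so $z\ge\lambda$, a contradiction.

b) At a zero of $k$, \eqref{first} gives $V<0$, so $(rk)'>0$. As $k(b)>0$, there is no zero.

c) From $2\rho^2\le\lambda\rho\le1+\rho^2$ we get $\rho\le1$ and $\lambda\rho\le2$. Now use $(1-\lambda\rho/4)^2-q>\rho(\lambda/2-\rho)\ge0$.

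d) Where $q<0$, \eqref{kappa} gives $(\kappa^2-q)_\rho\ge-2q/\rho>0$. So at a first zero of $\Upsilon$ after a positive value we have $q\ge0$ and $\nu=0$, and $\nu>0$ just before. Since $P<0$, \eqref{nu} forces $\theta=0$ and $\nu'>0$ there, which is impossible.
\end{proof}

\begin{lemma}\label{l:fall}
A falling arc is not rising, and it satisfies $c<\lambda$ and $k>0$. There is $\rho^*\in(b,c]$ with $\rho^*\le\min\{1,\lambda/2\}$ such that $P>0$ for $\rho<\rho^*$ and $P<0$ for $\rho^*<\rho<c$. Furthermore $Q\ge Q(\rho^*)>0$, $\lambda c<4$, and
\begin{equation}\label{ups}
\kappa^2\le1+\min\{q,0\},\quad\text{in particular }\nu\le0,\qquad\text{for }\rho\ge\rho^* .
\end{equation}
\end{lemma}
\begin{proof}
If $\lambda\le0$, then $P'>0$, so $P<0$ inside the arc. This contradicts \eqref{nu} at the maximum of $\theta$. If $0<\lambda\le c$, then $k(c)\le0$. Going down from the top, as long as $\rho>\lambda/2$ we find in turn $P<0$, $V<0$, $k<0$ and $\rho\ge c$. This persists to the bottom, where $\rho=b<c$. Hence $c<\lambda$, and $k>0$.

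By analyticity, $\nu>0$ just above the bottom and $\nu<0$ just below the top. If $P<0$ near the end in question, the same is true of $\Upsilon$; where $q<0$ this follows from its monotonicity. If $P(b)\le0$, then $P<0$ inside the arc, contradicting Lemma \ref{l:basic}\,d). So $P(b)>0$. The first zero $\rho^*$ of $P$ satisfies $\rho^*\le\lambda/2$, and Lemma \ref{l:basic}\,d) gives \eqref{ups}. By \eqref{PQ}, $Q$ is minimal at $\rho^*$. Lemma \ref{l:basic}\,c) and its proof give $Q(\rho^*)>0$ and $\rho^*\le1$. Finally $Q(c)>0$ and $\kappa(c)\le1$ give $\lambda c<4$.
\end{proof}

The next lemma excludes thin necks.

\begin{lemma}\label{l:rise}
A rising arc with $b\le\lambda$ satisfies $b^2>\frac5{12}$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:basic}\,a), $b<\lambda$ and $h>0$. Let $\gamma:=(\lambda-z)/(rh)$. Then
\[
\gamma'=-\sin\theta-\frac\gamma r\Big(\sin\theta+\frac V{2h}\Big),
\]
and \eqref{first} reads $V\sin\theta=h(wk-r\gamma)$. Hence
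\[
2r^2\gamma'\sin\theta=\Psi:=(\gamma^2-2)r^2-2\gamma r+z(z+\lambda).
\]
Differentiate, use $r\gamma-1-rw\theta'=-(\sin\theta+V/h)\sin\theta$, and cancel $\sin\theta$. This gives
\[
(2r^2\gamma')'+2r\Big(\sin\theta+\frac Vh\Big)\gamma'=B:=2(\gamma^2-2)r-2\gamma+(2z+\lambda)rh ,
\]
which holds everywhere by continuity.

Suppose that $b^2\le\frac5{12}$. Then $\gamma(b)=(1+\sqrt{q(b)})/b$ satisfies $\gamma(b)^2\ge\frac{12}5$. If $\lambda\le2$, then even $\gamma(b)\ge(2-b)/b>2$. By Lemma \ref{l:alg} in the appendix, $B>0$, and hence $\gamma''>0$, wherever $\gamma'=0$ and $\gamma\ge\gamma(b)$. Since $\gamma'\ge0$ at the bottom, $\gamma$ increases along the whole arc. But $\gamma(c)=k(c)/c\le1/c<\gamma(b)$.
\end{proof}

Consequently, if $\lambda>0$ and $b$ is the bottom of a rising arc, then
\begin{equation}\label{good}
\lambda(1-\rho^2)<2\rho\qquad\text{for all }\rho\ge b .
\end{equation}
This is trivial if $b\ge\min\{1,\lambda/2\}$. Otherwise $q(b)\ge0$ and $b^4+2b^2>\frac{145}{144}$ give $\lambda(1-b^2)\le(1-b^4)/b<2b$.

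Call an arc \emph{inner} if both of its ends are turning points. Then some falling arc starts at its top and some rising arc starts at its bottom. So $c<\lambda$ and $Q(c)>0$, and $\lambda b<4$ gives $Q(b)>0$. At an interior minimum of $Q$ we have $P=0$ and $\rho\le\lambda/2$, so Lemma \ref{l:basic}\,c) applies. Thus:
\begin{equation}\label{inner}
\text{on an inner arc $k>0$, $Q>0$, and \eqref{good} holds.}
\end{equation}

\section{Symmetry of solutions via comparison of arcs}\label{s:sym}

We compare two arcs of $u$, marked by the indices 1 and 2. At equal values of $r$ we use
\begin{equation}\label{r}
P_r=g(r,w):=\frac{2r-\lambda w}{\sqrt{1-w^2}},\quad g_w=\frac{2rw-\lambda}{(1-w^2)^{3/2}},\quad Q_r=-P\cot\theta,\quad
\Big(\frac{w_2-w_1}r\Big)_r=\frac{Q_1-Q_2}{2r^3}.
\end{equation}
Mostly, however, we compare at equal values of $\rho$, on pieces where $k>0$. Put
\[
L:=-\log w,\quad \Pi:=\frac Pw,\quad I:=\frac{P^2}2+(2\rho-\lambda)Q,\quad
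J:=\frac I{w^2}=\frac{\Pi^2}2+2\rho(2\rho-\lambda)\Big(\kappa-\frac{\lambda\rho}4\Big).
\]
From \eqref{PQ} we obtain
\begin{equation}\label{rho}
L_\rho=\frac\nu{\rho\kappa},\quad I_\rho=2Q,\quad J_\rho=4\rho\kappa-\lambda\rho^2+2JL_\rho,\quad
\Pi_\rho=\frac{(2\rho-\lambda)\cot\theta}\kappa+\Pi L_\rho .
\end{equation}
Hence, with a locally bounded coefficient $C$,
\begin{equation}\label{dJ}
(J_1-J_2)_\rho=D\,(\nu_1-\nu_2)+C\,(J_1-J_2),\qquad D:=4\rho+\frac{2\max\{J_1,J_2\}}{\rho\kappa_1\kappa_2}.
\end{equation}
Clearly $D>0$ if some $J_i\ge0$, for instance if $\rho\ge\lambda/2$ and some $Q_i\ge0$. Also $D>0$ if $\rho\le\lambda/2$ and $\lambda(1-\rho^2)<2\rho$. Indeed, with $\kappa=\min\kappa_i$,
\[
\rho\kappa_1\kappa_2D\ge(2\rho\kappa-\lambda+2\rho)^2+(\lambda-2\rho)\big(2\rho-\lambda(1-\rho^2)\big).
\]

We say that arc 1 \emph{leads} arc 2 \emph{upwards} if $P_1(b_1)<0$ and one of the following holds.
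\begin{itemize}
\item[(A)] The two arcs meet at their common bottom.
\item[(B)] Arc 2 is rising, arc 1 reaches $\rho=b_2$ with $k_1>0$ on the way, and at this value $\theta_1>0$, $\nu_1>\nu_2$ and $J_1>J_2$.
\end{itemize}
Leading \emph{downwards} is defined in the same way, with tops for bottoms, falling for rising, and $\nu_1<\nu_2$ for $\nu_1>\nu_2$. The arcs are \emph{ordered} at $\rho$ if $\theta_1>\theta_2$ and the respective inequality between $\nu_1$ and $\nu_2$ holds.

\begin{lemma}\label{l:comp}
Let arc 1 lead arc 2, and follow arc 2 in the given direction as long as $k_2>0$. The arcs are ordered right after the initial point. They remain so up to a possible first \emph{crossing} $\rho_\times$, where
\[
\nu_1=\nu_2,\qquad \theta_1>\theta_2,\qquad P_1\le0,\qquad J_1\le J_2 .
\]
As long as $D>0$, there is no crossing and $J_1>J_2$. This applies to all of arc 2 if it is inner, and then arc 1 extends strictly beyond arc 2.
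\end{lemma}
\begin{proof}
In case (A), $\nu'=-P/(2r)$ has opposite signs on the two arcs at the common end, so $\nu_1-\nu_2$ acquires the required sign. While it keeps this sign, $L_1-L_2$ grows by \eqref{rho}. Thus $\theta_1>\theta_2\ge0$ and arc 1 does not end. Also $k_1>0$, upwards because $\nu_1\ge\nu_2$ and downwards by Lemma \ref{l:fall}.

Since $\Pi\tan\theta=q-\nu^2$, any two points with the same $\rho$ satisfy
\begin{equation}\label{cross}
\nu_1=\nu_2,\ \theta_1>\theta_2\quad\Longrightarrow\quad|\Pi_1|\le|\Pi_2|,\ J_1\le J_2 .
\end{equation}
If $P_1>0$ at $\rho_\times$, then $q>\nu^2$, and \eqref{kappa} gives $(\nu_1-\nu_2)_\rho>0$. This is the wrong sign for a first crossing in either direction. If $D>0$, then \eqref{dJ} yields $J_1>J_2$ up to and including a first crossing, so there is none.

For an inner arc 2 we have $D>0$ by \eqref{inner}, so $\rho$ on arc 1 passes the far end of arc 2. Downwards this means $b_1<b_2$. Upwards it gives $c_1>c_2$, since either $c_1\ge\lambda>c_2$ or $\rho$ is monotone on arc 1.
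\end{proof}

If arc 2 ends at the boundary, $k_2$ or $D$ may change sign. The next two propositions deal with this.

\begin{proposition}\label{p:up}
Let arc 1 lead arc 2 upwards, and in case (B) let $b_1<\lambda/2$. Then $c_1>c_2$.
\end{proposition}
\begin{proof}
First consider case (A) with $b_1\ge\lambda/2$. Then $2z\ge\lambda$ on both arcs by Lemma \ref{l:basic}\,a), and $P_2>0$ throughout. Compare at equal $r$ by means of \eqref{r}. Near the bottom $P_1<0<P_2$, so $Q_1>Q_2$ and $w_1<w_2$. As long as $w_1<w_2$ we keep $P_1<P_2$, so $Q_1-Q_2$ and $(w_2-w_1)/r$ increase. Hence $w_1<1$ at $r=\min\{c_1,c_2\}$, as claimed.

Now let $b_1<\lambda/2$. Then $h_1>0$. Since $\nu_2\le\nu_1<1$ at $\rho=b_2$, we have $h_2(b_2)>0$. Hence $b_2<\lambda$ and $h_2>0$.

\emph{Step 1: there is no crossing.} Otherwise $P_1\le0$ on $[b_1,\rho_\times]$, so $Q_1\ge Q_1(b_1)>0$ there. Together with \eqref{good} this gives $D>0$, contradicting Lemma \ref{l:comp}. Thus $h_1<h_2$ at equal $\rho>b_2$ as long as $k_2>0$.

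\emph{Step 2: the sign of $V$.} At an interior point of either arc with $V\ge0$ we have $\theta>0$ by \eqref{infl} and $P>0$ by \eqref{force}. Hence $\nu^2<q<(1+\rho)^2$, so $k>-r$. Also $(r^2-rk)'>0$ there. By \eqref{helf}, once $V\ge0$ and $k\le r$ at an interior point, we have $V>0$ from then on.

This has two consequences. On arc 1, $V$ changes sign exactly once, from negative to positive, because $V'\ge0$ at its first zero. On either arc, $k>0$ up to any point with $V<0$, because $V\ge0$ at a first zero of $k$.

\emph{Step 3: $h_1<h_2$ at equal $z$ slightly above $b_2$.} By \eqref{z}, $z$ is a parameter on both arcs. In case (A) the claim follows from $V_1<0<V_2$ at the bottom. In case (B) consider on arc 1
\[
\Theta:=z-V\sin\theta=\lambda-hwk,\qquad \Theta'=\frac{hk^2}r\sin\theta-Vw\theta' .
\]
At $\rho=b_2$ we have $\nu_1>\sqrt q$ and so $P_1<0$. Hence $\Theta>b_2w^2+\lambda\sin^2\theta>b_2$ there, and $h_1<h_2(b_2)\le\lambda-b_2$. Continue to the zero of $V_1$; on the way $h_1$ decreases. Where $\theta'\le0$ we have $k\le1$ and $\Theta\ge\lambda-h_1>b_2$. Where $\theta'\ge0$ we have $\Theta'\ge0$. So $z=\Theta>b_2$ at the zero of $V_1$. Therefore $h_1$ decreases up to $z=b_2$, and the claim follows.

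\emph{Step 4.} The function $f(z):=r_1^2-r_2^2$ has $f_z=2/h_1-2/h_2$. By Step 3 it is positive just above $b_2$, where it increases. If $c_1\le c_2$, then $f(c_1)\le0$, so $f$ has a positive interior maximum. There $h_1=h_2$ and $r_1>r_2$. By \eqref{first},
\[
n:=V\sin\theta=z-\lambda-zh^2+2hz^2/r^2
\]
satisfies $n_1<n_2$.

We claim that $V_1,V_2<0$ at this point. If $\theta_2=0$, use \eqref{infl}. Otherwise $f_{zz}\le0$ and $2hh_z=n/(r^2-z^2)$ give $n_1/(r_1^2-z^2)\ge n_2/(r_2^2-z^2)$, which forces $n_2<0$.

By Step 2, up to this point $k_1,k_2>0$ and $h_1$ is decreasing. Since $\rho_1>\rho_2$, we get $h_1(\rho_2)>h_1(\rho_1)=h_2(\rho_2)$. This contradicts Step 1.
\end{proof}

\begin{proposition}\label{p:down}
Let arc 1 lead arc 2 downwards. In case (B) with $c_2<\lambda/2$, assume in addition that
\begin{equation}\label{H}
P_1<\min\{P_2,0\}\quad\text{at some common radius }r_0\le\lambda/2 .
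\end{equation}
Then $b_1<b_2$.
\end{proposition}
\begin{proof}
Suppose $b_1\ge b_2$. Both arcs have $k>0$, so by Lemma \ref{l:comp} there is a crossing. It satisfies $\rho_\times\ge\rho^*>b_1$, where $\rho^*$ belongs to arc 1. Since $Q_1>0$, we have $D>0$ for $\rho\ge\lambda/2$, and so $\rho_\times<\lambda/2$.

\emph{Case (B) with $c_2\ge\lambda/2$.} At $\rho=\lambda/2$ the inequality $J_1>J_2$ means $\Pi_1<\Pi_2\le0$. At $\rho_\times$, \eqref{nu} and \eqref{infl} give $\Pi_2\le\Pi_1\le0$. Consider the largest $\rho\in[\rho_\times,\lambda/2)$ with $\Pi_1=\Pi_2=:\Pi$. There $\Pi\le0$, so \eqref{ups} applies to both arcs and $\theta_1>\theta_2>0$. We obtain a contradiction by showing $(\Pi_1-\Pi_2)_\rho>0$.

For $\Pi=0$ we have $\nu_1=\nu_2$, and this is immediate from \eqref{rho}. For $\Pi<0$ put
\[
y:=-\nu\ge0,\qquad e:=y^2-q=|\Pi|\tan\theta,\qquad F:=\rho(\lambda-2\rho).
\]
Then $y_1>y_2$, and $0<F\le\lambda^2/8\le\lambda c_2/4<1$. By \eqref{rho},
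\[
\frac{\rho\,\Pi_\rho}{|\Pi|}=\varphi(y):=\frac{y-F/e}{1-y},\qquad e^2(1-y)^2\,\frac{\diff\varphi}{\diff y}=e^2-Fe+2y(1-y)F .
\]
On $[y_2,y_1]$ we have $0<e\le2y$ by \eqref{ups}, and $1-y>\lambda\rho/4>F/4$ because $Q_1>0$. For $y\ge\frac12$ the last expression in the display therefore exceeds $(e-F/2)^2$. For $y<\frac12$ we have $2y(1-y)\ge e(1-e/2)$, so it is at least $e^2(1-F/2)$. Hence $\varphi(y_1)>\varphi(y_2)$, as required.

\emph{The remaining cases.} Down to $\rho_\times$ the ordering implies $0<Q_1<Q_2$, so $I_1-I_2$ grows as $\rho$ decreases. In case (A) it starts from zero. In case (B), $J_1>J_2$ persists while $J_1\ge0$. So $J_2<J_1\le0$ at some point above $\rho_\times$, and there $I_1\ge w_2^2J_1>I_2$. In both cases $I_1>I_2$ at $\rho_\times$.

Condition \eqref{H} holds in case (A) too. If $c_1\le\lambda/2$, take $r_0=c_1$. Otherwise $I_1>I_2$ at $\rho=\lambda/2$ gives
\begin{equation}\label{section}
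P_1|_{\rho=\lambda/2}<P_2|_{\rho=\lambda/2}=\min P_2 ,
\end{equation}
and we take for $r_0$ the radius of arc 1 at $\rho=\lambda/2$.

The inequalities $Q_1<Q_2$ and $w_1<w_2$, and with them $I_1>I_2$, persist down to $\rho^*$. To see this, consider a first failure. If only $w_1=w_2$, then $\nu_1<\nu_2$, so $L_1-L_2$ grows downwards there, which is impossible. If $Q_1=Q_2$, then $\nu_2\le\nu_1\le0$. Now \eqref{nu} gives $P_2\le P_1\le0$, contradicting $I_1>I_2$.

Let $Q^*:=Q_1(\rho^*)$. On arc 2, the function
\[
(2\rho-\lambda)Q^*-I_2=(\lambda-2\rho)(Q_2-Q^*)-\tfrac12P_2^2
\]
is positive at $\rho^*$ and has the $\rho$-derivative $2(Q^*-Q_2)$. So it grows downwards while it is positive. Thus $Q_2>Q^*$ for all $\rho\le\rho^*$.

Finally we compare at equal $r$. Let $r^*$ be the radius of arc 1 at $\rho^*$; then $r^*<r_0$. Since $r$ and $\rho$ increase together, $w_1<w_2$ holds also at equal $r\in[r^*,r_0]$. For $r\le\lambda/2$ we have $g_w\le0$, so $P_2-P_1$ grows downwards as long as $w_1<w_2$. At $r^*$ we therefore have
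\[
w_1<w_2,\qquad Q_1<Q_2,\qquad 0\le P_1<P_2 .
\]
By \eqref{r}, $P_2-P_1$, $Q_2-Q_1$ and $(w_2-w_1)/r$ all grow downwards from there. So $w_1<1$ at $r=b_1$, which is absurd.
\end{proof}

\begin{theorem}\label{t:sym}
Let $\alpha,\eps>0$. Every positive solution $u\in C^4([-1,1])$ of \eqref{bvp} is even.

If $u$ is not constant, let $0=x_0<\dots<x_n=1$ be its local extremum points in $[0,1]$. Then $u(x_i)$ lies strictly between $u(x_{i+1})$ and $u(x_{i+2})$ for $0\le i\le n-2$. In particular $u\ne\alpha$ in $(-1,1)$. If $4\eps\alpha^2\ge1$, then $u<\alpha$ in $(-1,1)$.
\end{theorem}
\begin{proof}
Suppose first that $P=0$ at a turning point $x_0$, say with $x_0\le0$. The arc to its right starts there. By Lemma \ref{l:fall}, each further arc to the right starts at its left end, with $P<0$, and so leads its predecessor. The predecessor is inner, so Lemma \ref{l:comp} shows that the ranges are nested as asserted. In particular $u\ne a$ on $[x_0,\ell)$. Since $u(2x_0+\ell)=a$ by symmetry, we conclude $x_0=0$. If $u>a$, then the last arc is falling, and $a<1$ by Lemma \ref{l:fall}.

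It remains to exclude that $P\ne0$ at all turning points. In that situation exactly one arc starts at each turning point, and no arc starts at two. So one arc $\Gamma_0$ starts at no turning point, and every other arc starts at its end facing $\Gamma_0$. Number the arcs consecutively $\Gamma_{-m},\dots,\Gamma_n$, with $m\le n$. By Lemma \ref{l:comp}, the range of each inner arc is contained in that of its outward neighbours.

If $m=n$, then $a$ is the top of one of $\Gamma_{\pm n}$ and the bottom of the other. This is impossible, as both ranges contain that of $\Gamma_0$. So $n\ge m+1$.

We claim that $\Gamma_{j+1}$ leads $\Gamma_{-j}$ for $0\le j\le m$. For $j=0$ this is case (A). Let it hold for some $j<m$. Then $\Gamma_{-j}$ and $\Gamma_{j+1}$ are inner. Two applications of Lemma \ref{l:comp} give
\[
\theta_{j+2}>\theta_{j+1}\ge\theta_{-j},\qquad J_{j+2}>J_{j+1}\ge J_{-j}
\]
on the closed range of $\Gamma_{-j}$. By \eqref{cross}, $\nu_{j+2}-\nu_{-j}$ has no zero there.
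\begin{itemize}
\item If $\Gamma_{j+2}$ is falling, this difference is negative. Otherwise $\nu_{j+2}>\sqrt q$ at the bottom of $\Gamma_{-j}$, hence $P_{j+2}<0$ there, against \eqref{ups}.
\item If $\Gamma_{j+2}$ is rising, it is positive. Otherwise $\nu_{j+2}<-\sqrt q$ at the top of $\Gamma_{-j}$. Then $P_{j+2}<0$ up to that point and $\Upsilon$ passes from positive to negative values, against Lemma \ref{l:basic}\,d).
\end{itemize}
Since $\Gamma_{-j}$ and $\Gamma_{-j-1}$ have the same $\nu$ and $J$ where they meet, $\Gamma_{j+2}$ leads $\Gamma_{-j-1}$ as in (B). This proves the claim.

Now Propositions \ref{p:up} and \ref{p:down} show that $\Gamma_{m+1}$ extends strictly beyond the boundary end of $\Gamma_{-m}$. So $a$ is interior to the range of $\Gamma_{m+1}$, and hence to that of $\Gamma_n$. This is the desired contradiction, once we have checked the additional hypotheses in case (B), where $m\ge1$.

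If $\Gamma_{m+1}$ is rising, its bottom is that of the falling arc $\Gamma_m$, and so lies below $\lambda/2$.

If $\Gamma_{m+1}$ is falling, we need \eqref{H} when the top $c$ of $\Gamma_{-m}$ lies below $\lambda/2$. A rising inner arc has its top above $\lambda/2$, because $P$ becomes positive along it. So $m=1$, and $\Gamma_0$ has a range $[b,c]$. Let $P_0>0$ be the value of $P$ at the bottom of $\Gamma_0$. The monotonicity of $P$ gives $P>-P_0$ on all of $\Gamma_{-1}$, and $P\le-P_0$ on $\Gamma_1$ for $\rho\le\lambda/2$.

Let $\bar r$ be the radius of $\Gamma_2$ at $\rho=\lambda/2$. The argument for \eqref{section}, applied to $\Gamma_2$ and $\Gamma_1$, shows that on $\Gamma_2$ we have $P(\bar r)<\min_{\Gamma_1}P\le-P_0$. If $\bar r>c$, we compare these two ordered arcs at equal $r\in[c,\bar r]$. Since $g_w\le0$ there, we find $P<-P_0$ on $\Gamma_2$ at $r=c$ as well. So \eqref{H} holds with $r_0=\min\{\bar r,c\}$, unless $r_0$ lies below the bottom of $\Gamma_{-1}$, in which case there is nothing to prove.
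\end{proof}

\section{Existence of minimisers for all parameters}\label{s:ex}

\begin{theorem}\label{t:ex}
Let $\alpha,\eps>0$. Then $\mathscr H_\eps$ attains its minimum among all regular $H^2$-curves in the open upper half plane which run from $(-1,\alpha)$ to $(1,\alpha)$ and have unit tangent $(1,0)$ at both ends. Every minimiser is the graph of a function $u\in N_\alpha\cap C^\infty([-1,1])$ solving \eqref{bvp}. In particular, $\mathscr H_\eps$ attains its minimum on $N_\alpha$. Every minimiser satisfies
\[
H>0,\qquad u\ge\min\Big\{\alpha,\sqrt{\tfrac5{48\eps}}\Big\},\qquad
\operatorname{sign}(u-\alpha)=\operatorname{sign}(1-4\eps\alpha^2)\ \text{ in }(-1,1).
\]
\end{theorem}

For the proof we let the two circles move apart and give a small reward for doing so. Put
\[
X:=\int w\diff s,\qquad M:=a+\frac1a,\qquad \mu:=\frac{10^{-6}}M,\qquad E_\mu:=E-\mu X .
\]
Let $\mathcal C$ be the class of profile curves with $r=a$ and $w=1$ at both ends, and with $X\ge2\ell$. We normalise $\theta(0)=0$. Since $E\ge2X$, we have $E_\mu\ge E/2$. Replacing $\theta$ by $\arcsin(\sin\theta)$ preserves $r$ and $E$, and strictly increases $X$ unless $|\theta|\le\pi/2$. So it suffices to consider curves with $|\theta|\le\pi/2$, and every minimiser of $E_\mu$ on $\mathcal C$ has this property.

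\begin{lemma}\label{l:neck}
Every curve in $\mathcal C$ with $|\theta|\le\pi/2$ can be replaced by another such curve with $r\ge\mu/100$, without increasing $E_\mu$.
\end{lemma}
\begin{proof}
Let $(t_1,t_2)$ be one of the finitely many components of $\{r<\mu\}$ on which $r$ drops below $\mu/100$. Let $(s_1,s_2)$ be the component of $\{z<\mu\}$ containing it. Since $\theta\ne0$ where $z<\mu\le r$, the radius decreases on $[s_1,t_1]$ and increases on $[t_2,s_2]$. We replace the piece $[s_1,s_2]$ by a piece of the catenary $z\equiv\mu$, translating the rest horizontally. The tangents match at both junctions.

Put $W:=\int_{s_1}^{s_2}rh^2\diff s$, $A_0:=\int_{t_1}^{t_2}r\diff s$ and $X_0:=\int_{t_1}^{t_2}w\diff s$. By \eqref{cal}, $E_\mu$ decreases by at least $W+A_0-\mu X_0$. On the two monotone parts $|\diff x/\diff r|=z/\sqrt{r^2-z^2}$. So they gain a width $\Delta\ge0$, and $X$ changes by $\Delta-X_0$.

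On a subinterval of $[s_1,s_2]$ of length $\sigma$ where $r\le R$, \eqref{z} gives $\sigma\le2R+\int r|h|\diff s\le2R+\sqrt{WR\sigma}$. Hence
\[
\sigma\le(4+W)R,\qquad \int r|h|\diff s\le R\sqrt{W(4+W)} .
\]

If $W\ge10^{-5}$, then $MX_0\le10^{-6}(4+W)\le W$. We append a cylinder of radius $a$ and length $X_0$, at the cost $(M-\mu)X_0$. Altogether $X$ has not decreased and $E_\mu$ has not increased.

If $W<10^{-5}$, then $\int r|h|\diff s\le R/100$. Taking $R=\mu$, we find $X_0^2\le(2.01\mu)^2-(1.98\mu)^2<\mu^2/4$. Also $A_0\ge0.99\mu^2>\mu X_0$. Taking $R=2\mu$, we see that $z\le0.03\mu$ on the part of $[s_1,s_2]$ where $r\le2\mu$. Hence $r(s_2)>2\mu$ and $\Delta\ge\frac\mu2\operatorname{arcosh}2>X_0$. Again $X$ has not decreased and $E_\mu$ has not increased.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
\emph{Step 1: $E_\mu$ has a minimiser on $\mathcal C$.} By Lemma \ref{l:neck} there is a minimising sequence with $r\ge\mu/100$. The energy then bounds the lengths $\Lambda\ge2\ell$ and the $L^2$-norms of $\theta'$. After rescaling the parameter to $[0,1]$, a subsequence of the angles converges uniformly and weakly in $H^1$. Lower semicontinuity yields a minimiser.

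\emph{Step 2: every minimiser is a smooth even graph.} We regard $(\theta,\Lambda)$ as the unknown, subject to $\int\sin\theta\diff s=0$ and $X\ge2\ell$. These constraints are independent: stretching $\Lambda$ changes only $X$, and $w\not\equiv0$. So there are a multiplier $\lambda\ge\mu$, with $\lambda=\mu$ if $X>2\ell$, and a function $p$ such that
\begin{equation}\label{EL}
2(r\theta')'=\Big(\lambda-\frac{2w}r\Big)\sin\theta-pw,\qquad p'=\theta'^2-\frac{w^2}{r^2}+1=1-\frac{hk}r .
\end{equation}
By bootstrapping, the curve is smooth. The quantity $r+hk-\lambda w-p\sin\theta$ is constant by \eqref{EL}, and the variation of $\Lambda$ shows that it vanishes. Thus \eqref{force} holds with $P=rp$. Differentiating $V=pw-\lambda\sin\theta$ gives \eqref{helf}.

If $\theta=\pm\pi/2$ somewhere, then $\theta'=0$ and $2r\theta''=\pm\lambda$ there. As $\lambda>0$, this contradicts $|\theta|\le\pi/2$. So the curve is the graph of a solution $u$ of the Dirichlet problem on $[-X/2,X/2]$. It is even by Theorem \ref{t:sym}.

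\emph{Step 3: $h(0)\ge0$.} Let $t_0\tanh t_0=1$. The catenaries $r=\beta\cosh(x/\beta)$, $|x|\le t_0\beta$, foliate the sector $r\ge|x|\sinh t_0$, $r>0$, and are tangent to its boundary. Let $\zeta(x)$ be the slope of the leaf through $(x,u(x))$.

If $h(0)<0$, that is $u''(0)>1/u(0)$, then $u'>\zeta$ for small $x>0$. Since $u'(X/2)=0$, there is a first $x_1>0$ where $u'=\zeta$ or the graph meets the boundary of the sector. In the latter case $\sinh t_0=\zeta\le u'\le\sinh t_0$, so $u'(x_1)=\zeta(x_1)$ in any case. Replace $u$ on $[-x_1,x_1]$ by the tangent leaf. This preserves $X$ and strictly lowers the Willmore energy. It does not increase the area, because the unit normals of the catenoids form a divergence-free field. This contradicts minimality.

\emph{Step 4: $X=2\ell$.} If $u$ is constant, then $a=1$ and $\lambda=2$. Otherwise $u(0)\le\lambda$. At a maximum this follows from Lemma \ref{l:fall}, and at a minimum from $\lambda-u(0)=hk\ge0$. By Theorem \ref{t:sym} every arc has $b\le u(0)$. So $h>0$ by Lemma \ref{l:basic}\,a), and Lemma \ref{l:rise} gives
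\[
\lambda\ge\min u\ge\min\big\{a,\sqrt{5/12}\big\}>\mu .
\]
Hence $X=2\ell$. It follows that the minimisers of $E_\mu$ on $\mathcal C$ are exactly the minimisers of $E$ with $X=2\ell$.

\emph{Step 5: the sign of $u-a$.} For $a>1$ use Theorem \ref{t:sym}. For $a=1$ the identity
\begin{equation}\label{cyl}
r\theta'^2+\frac{w^2}r+r=2w+r\theta'^2+\frac{(r-w)^2}r
\end{equation}
shows that the cylinder is the only minimiser, as is known from \cite{Sch}.

For $a<1$ we must exclude $u<a$. Put $y:=r/a$, $\tau:=1-a^2$ and $f:=\tau(y-1)$. Completing the square in $r\theta'$ gives
\[
r\Big[r\theta'^2+\frac{w^2}r+r-Mw+(f\sin\theta)'\Big]\ge(w-y)^2+\tau y(1-y+w-w^2)-\frac{\tau^2}4w^2(1-y)^2 .
\]
The right-hand side is concave in $\tau$ and nonnegative at $\tau=0$. At $\tau=1$ it equals $w^2(1-y)+y(1-w)-\frac14w^2(1-y)^2$, which is positive for $0<y<1$. So $u<a$ would imply $E>2\ell M$, and $2\ell M$ is the energy of the cylinder $u\equiv a$.
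\end{proof}

\section{The singular limit}\label{s:lim}

We recall the following facts from \cite[Section 5 and Appendix A]{DDoG}, in the original variables. The even catenoids through the boundary circles have neck radii $\beta$ with $\beta\cosh(1/\beta)=\alpha$. If there are two, the one with the larger neck radius $c_\alpha$ has less area. This area is greater than, equal to or less than $2\pi\alpha^2$ according as $\alpha<\alpha_m$, $\alpha=\alpha_m$ or $\alpha>\alpha_m$. For $\alpha\ge\alpha_m$ one has $c_\alpha>1.5$.

By \eqref{cal}, every $u\in N_\alpha$ satisfies
\begin{equation}\label{Phi}
\mathscr A(u)\ge4\pi\,\Phi_\alpha(\min u),\qquad \Phi_\alpha(\beta):=\beta+\int_\beta^\alpha\sqrt{t^2-\beta^2}\diff t .
\end{equation}
The derivative $1-\beta\operatorname{arcosh}(\alpha/\beta)$ of $\Phi_\alpha$ equals $1$ at both ends of $[0,\alpha]$. Its zeros are the neck radii above, and there $4\pi\Phi_\alpha$ is the area of the catenoid. So the only minimum point of $\Phi_\alpha$ is $0$ for $\alpha<\alpha_m$ and $c_\alpha$ for $\alpha>\alpha_m$. For $\alpha=\alpha_m$ the minimum points are $0$ and $c_\alpha$.

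Let $\psi(\theta):=\sqrt{1-\sin\theta}$, and let $\vartheta$ solve $\vartheta'=\psi(\vartheta)$, $\vartheta(0)=0$. It tends to $\pi/2$ exponentially.

\begin{theorem}\label{t:lim}
Let $0<\alpha<\alpha_m$, and let $u_\eps$ be any minimisers of $\mathscr H_\eps$ on $N_\alpha$. As $\eps\to\infty$, the following hold.
\begin{itemize}
\item[(i)] $\mathscr H_\eps(u_\eps)=2\pi\alpha^2\eps+4\pi\big(1+2(\sqrt2-1)\alpha\big)\sqrt\eps+O(\eps^{1/3})$.
\item[(ii)] $2\sqrt\eps\,u_\eps\to1$ locally uniformly in $(-1,1)$. The graphs converge in Hausdorff distance to the Goldschmidt polygon with vertices $(-1,\alpha)$, $(-1,0)$, $(1,0)$, $(1,\alpha)$.
\item[(iii)] In each open subinterval of $(-1,1)$, the number of sign changes of $u_\eps-\frac1{2\sqrt\eps}$ tends to infinity.
\item[(iv)] The tangent angle at arclength distance $t/(2\sqrt\eps)$ from $(1,\alpha)$ converges to $\vartheta(t)$, locally uniformly in $t\ge0$.
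\end{itemize}
\end{theorem}
\begin{proof}
We work with the dilated curve over $[0,\ell]$. Its energy $E_+$ satisfies $\mathscr H_\eps=\pi E_+$. Constants depend only on $\alpha$. For $\theta\in[0,\pi/2]$ let
\[
G(\theta):=\int_\theta^{\pi/2}\psi=2\sqrt2-2\sqrt{1+\sin\theta},\qquad\text{so that }0\le G\le\psi^2,
\]
and put $E_*:=\frac12a^2+2aG(0)+2\ell$. In the manner of Modica and Mortola we write
\begin{equation}\label{MM}
r\theta'^2+r=r\sin\theta+r(\theta'^2+\psi^2)=r\sin\theta+r(\theta'+\psi)^2+2(rG)'-2G\sin\theta .
\end{equation}

\emph{Upper bound.} By Theorem \ref{t:ex}, competitors need not be graphs. Going backwards from $(\ell,a)$, use the angle $\vartheta(t)$ for $t\le\sqrt\ell$, and interpolate linearly to $\pi/2$ over a unit length. Continue vertically down to $r=2$, along a quarter of a unit circle, and along $r\equiv1$ to $x=0$. By \eqref{MM} this gives $E_+\le E_*+C$.

\emph{Lower bound.} We have $\Phi_\alpha(\beta)\ge\frac12\alpha^2+\beta/C$ on $[0,\alpha]$. So \eqref{Phi} and the upper bound show that $b:=\min r\le C$. Interior maxima of $r$ are less than $2$ by Lemma \ref{l:fall}. For $R:=\ell^{1/3}$ large, $\Omega:=\{r\ge R\}$ is therefore a final piece of the last arc, and $\theta\ge0$ on it. Since $\int_\Omega r\sin\theta\diff s=\frac12(a^2-R^2)$, we have $\int_\Omega r\psi^2\diff s\le C\ell$. Using $w\le w^2+w\sin\theta$ and $w^2\le2\psi^2$, we obtain
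\[
\int_\Omega(w+G)\diff s\le\frac{C\ell}R+\Big(C\ell\int_R^a\frac{\diff r}r\Big)^{1/2}\le C\ell^{2/3}.
\]
Now integrate \eqref{MM} over $\Omega$ and \eqref{cyl} over its complement $\Omega^c$. The result is
\begin{equation}\label{low}
E_+\ge E_*-C\ell^{2/3}+\int_\Omega r(\theta'+\psi)^2\diff s+\int_{\Omega^c}\Big(r\theta'^2+\frac{(r-w)^2}r\Big)\diff s .
\end{equation}
This proves (i), and shows that both integrals are $O(\ell^{2/3})$. On a final piece of fixed length we have $r\ge a/2$, so $\theta'+\psi(\theta)\to0$ in $L^2$ there. As $\psi$ is Lipschitz, Gronwall's inequality gives (iv).

\emph{The tube.} Fix $0\le\xi_1<\xi_2<1$. For large $\ell$ the curve over $[\xi_1\ell,\xi_2\ell]$ lies in $\Omega^c$. It contains a piece of length $\ell^{1/6}$ whose contribution to the last integral in \eqref{low} tends to zero. Recall that $r\ge\sqrt{5/12}$. On bounded intervals around the midpoint of this piece, $\theta'$ and $r-w$ thus tend to zero in $L^2$. This forces $\theta\to0$ and $r\to1$ locally uniformly.

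Moreover $0<\lambda\le b+1/b\le C$. So $P'$ is locally bounded, and testing the first equation in \eqref{EL} with a bump function bounds $P$. Hence the convergence to the cylinder is locally smooth.

Write the graph as $1+v$, centred at the midpoint, and divide $v$ by $|(v,v',v'',v''')(0)|\ne0$. Along subsequences the quotient converges locally smoothly to a nontrivial solution of the linearised equation, which is $v''''+v=0$ by \cite[Section 4]{DDoG}. Such a solution changes sign infinitely often. This proves (iii).

It also yields a complete arc over $[\xi_1\ell,\xi_2\ell]$ whose range shrinks to $\{1\}$. By Theorem \ref{t:sym}, this range contains all values of $r$ over $[0,\xi_1\ell]$. Together with $0<u_\eps\le\alpha$ this proves (ii).
\end{proof}

\begin{theorem}\label{t:non}
Let $0<\delta<1$. For every sufficiently large $\eps$ there is an $\alpha$ with $|\alpha-\alpha_m|<\delta$ such that $\mathscr H_\eps$ has at least two minimisers on $N_\alpha$.
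\end{theorem}
\begin{proof}
Let $\eps_j\to\infty$ and $\alpha_j\to\alpha>0$, and let $u_j$ be corresponding minimisers. Approximating the catenary or the Goldschmidt polygon shows that $\inf_{N_\alpha}\mathscr A=4\pi\min\Phi_\alpha$. Comparison with $v+\alpha_j-\alpha$, where $v\in N_\alpha$, then gives $\limsup\mathscr A(u_j)\le4\pi\min\Phi_\alpha$. By \eqref{Phi}, $\min u_j$ can accumulate only at minimum points of $\Phi_\alpha$.

So for large $\eps$ no minimiser with $\alpha\in[\alpha_m-\delta,\alpha_m+\delta]$ has $\min u=1$. At the left endpoint all minimisers have $\min u<1$, and at the right endpoint all have $\min u>1$.

Fix such an $\eps$. Consider the set of $\alpha$ in this interval that admit a minimiser with $\min u\le1$, and the set of those that admit one with $\min u\ge1$. Both sets are closed. Indeed, the lower bound in Theorem \ref{t:ex} gives compactness as in Step 1 of its proof, and the minimal energy is upper semicontinuous in $\alpha$. The two sets are nonempty and cover the interval, so they intersect, necessarily at an interior point.
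\end{proof}

\section{Summary \& outlook}

Together with \cite{DDG} for $\eps=0$, Theorem \ref{t:ex} gives smooth minimisers on $N_\alpha$ for all $\alpha>0$ and $\eps\ge0$. In the numbering of \cite[Section 6]{DDoG}, it solves Problems (2) and (6), and the part of Problem (5) that concerns the cylinder. Theorem \ref{t:lim} solves Problems (3) and (4), and confirms the conjecture made there that minimisers oscillate when $\alpha<\alpha_m$ and $\eps$ is large. Theorem \ref{t:non} shows that the uniqueness asked about in Problem (9) cannot hold for all parameters.

We have not determined the exact regions of uniqueness or of oscillation. Nor have we treated monotonicity in $\eps$, the comparison with Willmore minimisers, or smooth interior convergence to the catenoid.

\appendix
\section{An algebraic estimate}

\begin{lemma}\label{l:alg}
Let $0<z\le r$, $z<\lambda$, $\gamma\ge\sqrt{12/5}$ and $\max\{\gamma,\lambda\}\ge2$. Put $Z:=z(z+\lambda)$. If $(\gamma^2-2)r^2-2\gamma r+Z=0$, then
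\[
\gamma B=2\gamma\big((\gamma^2-2)r-\gamma\big)+(2z+\lambda)(\lambda-z)>0 .
\]
\end{lemma}
\begin{proof}
The hypothesis gives $(\gamma^2-2)r-\gamma\ge\gamma-z-\lambda$ and
\begin{equation}\label{disc}
\big((\gamma^2-2)r-\gamma\big)^2=\gamma^2-(\gamma^2-2)Z .
\end{equation}
The first of these yields
\[
\gamma B\ge\gamma^2+(\gamma-z-\lambda)^2-Z-2z^2=2\Big(\gamma-\frac{z+\lambda}2\Big)^2+\frac{\lambda^2-5z^2}2 .
\]
If $\gamma\ge2$, then $2z^2<Z\le2$ by \eqref{disc}, and the first form of this bound is positive. If $\lambda\ge2$ and $z\le\frac45$, the second form is positive.

Finally let $\lambda\ge2$ and $z\ge\frac45$. Then $Z>2$, so $\gamma^2(\gamma^2-(\gamma^2-2)Z)$ decreases in $\gamma^2\ge\frac{12}5$. Hence
\[
0\le\gamma^2\big((\gamma^2-2)r-\gamma\big)^2\le\tfrac{24}{25}(6-Z)\le6-2z-z^2 .
\]
In particular $z<2$, and $(2z+\lambda)(\lambda-z)\ge2(1+z)(2-z)>0$. With $y:=z-1\ge-\frac15$, the claim now follows from
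\[
(1+z)^2(2-z)^2-(6-2z-z^2)=(1-y^2)^2+2y^3>0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BV} J.\,B. van den Berg, R.\,C. Vandervorst, Second order Lagrangian twist systems: simple closed characteristics, Trans. Amer. Math. Soc. 354 (2002).
\bibitem{Ber} Y. Bernard, Noether's theorem and the Willmore functional, Adv. Calc. Var. 9 (2016).
\bibitem{DDG} A. Dall'Acqua, K. Deckelnick, H.-Ch. Grunau, Classical solutions to the Dirichlet problem for Willmore surfaces of revolution, Adv. Calc. Var. 1 (2008).
\bibitem{DDoG} K. Deckelnick, M. Doemeland, H.-Ch. Grunau, Boundary value problems for a special Helfrich functional for surfaces of revolution: existence and asymptotic behaviour, Calc. Var. Partial Differential Equations 60 (2021); arXiv:2003.10853.
\bibitem{DJP} I. Der\'enyi, F. J\"ulicher, J. Prost, Formation and interaction of membrane tubes, Phys. Rev. Lett. 88 (2002); arXiv:cond-mat/0205630.
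\bibitem{Eich} S. Eichmann, The Helfrich boundary value problem, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1808.03456.
\bibitem{EG} S. Eichmann, H.-Ch. Grunau, Existence for Willmore surfaces of revolution satisfying non-symmetric Dirichlet boundary conditions, Adv. Calc. Var. 12 (2019).
\bibitem{EK} S. Eichmann, A. Koeller, Symmetry for Willmore surfaces of revolution, J. Geom. Anal. 27 (2017).
\bibitem{Mandel} R. Mandel, Explicit formulas, symmetry and symmetry breaking for Willmore surfaces of revolution, Ann. Global Anal. Geom. 54 (2018); arXiv:1705.02177.
\bibitem{PHG} T.\,R. Powers, G. Huber, R.\,E. Goldstein, Fluid-membrane tethers: minimal surfaces and elastic boundary layers, Phys. Rev. E 65 (2002); arXiv:cond-mat/0201290.
\bibitem{Sch} S. Scholtes, Elastic catenoids, Analysis (Munich) 31 (2011).
\end{thebibliography}

\end{document}
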